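\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Stable AR components of truncated polynomial rings]{On stable Auslander-Reiten components of truncated polynomial rings: a short proof that they are tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be a complete discrete valuation ring and $A=\O[X]/(X^n)$, where $n\geq 2$. Ariki, Kase and Miyamoto proved that the components of the stable Auslander-Reiten quiver of $A$ containing Heller lattices are tubes, and found their ranks. We give a short proof which computes no almost split sequence and uses no tree classes. It shows that every component is a tube of rank one or two.
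\end{abstract}
\maketitle

\section*{Introduction}

A basic question about a category with almost split sequences is what the components of its Auslander-Reiten quiver look like. For orders in non-semisimple algebras, a natural first case is $A=\O[X]/(X^n)$, where $n\geq 2$ and $\O$ is a complete discrete valuation ring with uniformizer $\epsilon$, fraction field $\K$ and residue field $\kappa$. The stable Auslander-Reiten quiver of $A$ is formed by the indecomposable non-projective $A$-lattices that become projective over $A\otimes\K$. Among them are the Heller lattices $Z_i=\epsilon A+X^{n-i}A$, for $1\leq i\leq n-1$. Ariki, Kase and Miyamoto \cite[Thm.~3.1]{AKM} proved that the component of $Z_i$ is $\Z A_\infty/\langle\tau^2\rangle$ if $2i\neq n$, and $\Z A_\infty/\langle\tau\rangle$ if $2i=n$.

Their proof constructs two layers of almost split sequences and decomposes the middle terms by long calculations with bases. It then uses Riedtmann's structure theorem, the classification of graphs with a subadditive function \cite{HPR}, a Harada-Sai argument against finite components, and a separate treatment of loops. Later work of Roy \cite{R} and Miyamoto \cite{M} finds tubes over other one-dimensional rings, still by combining explicit almost split sequences with this framework. Tubes over isolated hypersurface singularities were studied by Dieterich \cite{D}, but $A$ is not an isolated singularity.

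In this article, we prove the theorem without any of these tools, and for all components at once. From Auslander-Reiten theory we quote only the existence and basic properties of almost split sequences. The key is the lattice $\O=A/XA$, which does \emph{not} belong to the quiver. For this reason
\[
d(M)=\operatorname{length}\Ext^1_A(\O,M)+\operatorname{length}\Ext^2_A(\O,M)
\]
is additive on every almost split sequence. Replacing $\O$ by a vertex of the quiver gives a function that is subadditive but not additive, and comparing the two shows that $d$ is unbounded on each component. A shortest path from a large value of $d$ to the least value then exhibits the tube.

These steps have classical sources. Subadditive functions, the comparison of two of them, and the principle that unboundedness forces type $A_\infty$ are due to Vinberg and to Happel, Preiser and Ringel; see \cite{HPR} and \cite[\S4.5]{B}. Building such functions from a periodic module goes back to Okuyama \cite{O}. Versions of Lemma~\ref{subadditive} for triangulated categories appear in \cite{S} and \cite[Lemma~2.2]{DPW}, and \cite{S} uses them to restrict tree classes. What we add is the choice of the test lattice $\O$ and a direct passage from $d$ to the quiver, which treats valuations, loops and finite components together.

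\section{Preliminaries}

\subsection{Lattices and syzygies}

Throughout, $A=\O[X]/(X^n)$ with $n\geq2$. Tensor products are taken over $\O$, and $\ell$ denotes the length of an $\O$-module. A \emph{lattice} is an $A$-module that is free of finite rank over $\O$. Since $A$ is a complete local ring, the Krull-Schmidt theorem holds for lattices, and projective lattices are free. We write $\Omega W$ for the kernel of the projective cover of $W$. We say that a lattice $M$ has the property $(\ast)$ if $M\otimes\K$ is a projective, hence free, $A\otimes\K$-module.

The next lemma is standard. Part (2) is a case of Eisenbud's periodicity \cite{E}.

\begin{lemma}\label{basic}
Let $W$ and $M$ be lattices, and let $j\geq1$.
\begin{itemize}
\item[(1)] $\Ext^j_A(W,A)=0$ and $\Ext^j_A(W,M)\simeq\Ext^{j+1}_A(W,\Omega M)$.
\item[(2)] $W$ is isomorphic to the direct sum of $\Omega^2W$ and a free module.
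\item[(3)] If $M$ has the property $(\ast)$, then $\Ext^j_A(W,M)$ has finite length.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The bilinear form that sends $(f,g)$ to the coefficient of $X^{n-1}$ in $fg$ gives $A\simeq\Hom_\O(A,\O)$. Thus $\Ext^j_A(W,A)\simeq\Ext^j_\O(W,\O)=0$. The second claim follows from the long exact sequence for the projective cover of $M$.

(2) Consider the exact sequence of $\O[X]$-modules
\[
0\longrightarrow \O[X]\otimes W\xrightarrow{X\otimes1-1\otimes X}\O[X]\otimes W\longrightarrow W\longrightarrow0.
\]
Multiplication by $X^n$ is injective on $\O[X]\otimes W$ and zero on $W$. The snake lemma therefore gives an exact sequence $0\to W\to A\otimes W\to A\otimes W\to W\to0$. As $A\otimes W$ is free over $A$, comparison with the minimal projective resolution proves the claim.

(3) The algebra $A\otimes\K$ is self-injective, so $M\otimes\K$ is injective over it. Hence the finitely generated $\O$-module $\Ext^j_A(W,M)$ vanishes after tensoring with $\K$.
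\end{proof}

\subsection{Almost split sequences}

Lattices are the maximal Cohen-Macaulay modules over the one-dimensional complete Gorenstein local ring $A$, and $(\ast)$ means that $M$ is free on the punctured spectrum. So the following theorem of Auslander and Reiten applies; see \cite{AR} and \cite[(2.12), (2.12)$'$, (3.4), (3.11)]{Y}.

\begin{theorem}\label{AR}
Let $M$ be an indecomposable non-projective lattice with the property $(\ast)$. There is an almost split sequence of lattices
\begin{equation}\label{ass}
0\longrightarrow\tau M\longrightarrow E_M\longrightarrow M\longrightarrow0,
\end{equation}
unique up to isomorphism, and it has the following properties.
\begin{itemize}
\item[(a)] It does not split, $\tau M$ is indecomposable, and $\tau M\simeq\Omega M$.
\item[(b)] For any lattice $W$, with or without $(\ast)$, every homomorphism $W\to M$ that is not a split epimorphism lifts to $E_M$.
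\item[(c)] For an indecomposable lattice $N$, the following are equivalent: $N$ is a direct summand of $E_M$; there is an irreducible morphism $N\to M$; there is an irreducible morphism $\tau M\to N$.
\end{itemize}
\end{theorem}

\subsection{AR-quivers}

\begin{definition}
The \emph{stable Auslander-Reiten quiver} $\Gamma$ has as vertices the isomorphism classes of indecomposable non-projective lattices with the property $(\ast)$. There is an arrow $N\to M$ when there is an irreducible morphism from $N$ to $M$. Its value is $(a,b)$, where $a$ is the multiplicity of $N$ in $E_M$, and $b$ is the multiplicity of $M$ in the middle term of the almost split sequence starting at $N$. A \emph{component} is a connected component of $\Gamma$.
\end{definition}

We do not exclude loops in advance. In \cite{AKM}, components are also required to be closed under $\tau$. This will turn out to be automatic.

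Let $M$ be a vertex, and write $E_M$ as the direct sum of a free module and a lattice $\vartheta M$ without nonzero free summands. After tensoring with $\K$, both the projective cover of $M$ and \eqref{ass} split. Hence $\tau M$ and $E_M$ have the property $(\ast)$. Moreover, $\tau M$ is not projective, by Lemma~\ref{basic}(1). Thus $\tau M$ is a vertex, and the indecomposable summands of $\vartheta M$ are exactly the vertices with an arrow to $M$.

\begin{lemma}\label{paths}
We have the following.
\begin{itemize}
\item[(1)] $\tau^2M\simeq M$ for every vertex $M$.
\item[(2)] There is an arrow $N\to M$ if and only if there is an arrow $\tau N\to\tau M$.
\item[(3)] In a component, there is an oriented path from any vertex to any other.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{basic}(2), because $M$ is indecomposable and non-projective. Given an arrow $N\to M$, three applications of Theorem~\ref{AR}(c) give arrows $\tau M\to N$, $\tau N\to\tau M$ and $M\to\tau N$. The second of these, together with (1), proves (2). They also show that every arrow lies on an oriented cycle $N\to M\to\tau N\to\tau M\to N$, which proves (3).
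\end{proof}

The translation quiver $\Z A_\infty$ has vertices $(j,r)\in\Z\times\Z_{\geq1}$, arrows $(j,r+1)\to(j,r)$ and $(j-1,r)\to(j,r+1)$ of value $(1,1)$, and translation $\tau(j,r)=(j-1,r)$. The quotient $\Z A_\infty/\langle\tau^p\rangle$ is the \emph{tube of rank $p$}. Its \emph{boundary} consists of the vertices with $r=1$.

\section{Heller lattices and additive functions}

\subsection{Heller lattices}

The indecomposable non-projective $A\otimes\kappa$-modules are $\kappa[X]/(X^{n-i})$, for $1\leq i\leq n-1$. Their syzygies over $A$ are the \emph{Heller lattices}
\[
Z_i=\epsilon A+X^{n-i}A\subseteq A.
\]
The following facts are also in \cite[\S2.1]{AKM}. We include the short proof.

\begin{lemma}\label{Heller}
The lattices $Z_1,\dots,Z_{n-1}$ are pairwise distinct vertices of $\Gamma$, and $\tau Z_i\simeq Z_{n-i}$.
\end{lemma}

\begin{proof}
Put $Z_n=A$, and let $1\leq i\leq n$. Since $Z_i\otimes\K=A\otimes\K$, the lattice $Z_i$ is indecomposable and has the property $(\ast)$. The kernel of $X$ on $Z_i$ is $\O X^{n-1}$. It is contained in $X^kZ_i=\epsilon X^kA+X^{n-i+k}A$ if and only if $k<i$. Hence $Z_1,\dots,Z_n$ are pairwise non-isomorphic, which proves the first claim.

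Let $i<n$. Then $Z_i$ has rank $n$ over $\O$ and is not isomorphic to $A$, so it is not cyclic. Thus the map $A\oplus A\to Z_i$ given by $(f,g)\mapsto X^{n-i}f-\epsilon g$ is a projective cover. The first projection identifies its kernel with $\{f\in A\mid X^{n-i}f\in\epsilon A\}=Z_{n-i}$.
\end{proof}

\subsection{Subadditive functions}

For a lattice $W$ and a lattice $M$ with the property $(\ast)$, define
\[
d_W(M)=\ell\bigl(\Ext^1_A(W,M)\bigr)+\ell\bigl(\Ext^2_A(W,M)\bigr).
\]
By Lemma~\ref{basic}, this is finite, and it vanishes when $M$ is free. Clearly $d_W(M\oplus N)=d_W(M)+d_W(N)$. For a vertex $M$, Lemma~\ref{basic}(1) gives
\begin{equation}\label{symmetric}
d_W(M)=\ell\bigl(\Ext^2_A(W,\tau M)\bigr)+\ell\bigl(\Ext^2_A(W,M)\bigr).
\end{equation}
Since $\tau^2M\simeq M$, it follows that $d_W(\tau M)=d_W(M)$.

\begin{lemma}\label{subadditive}
Let $W$ be a lattice and $M$ a vertex. Then
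\[
d_W(\vartheta M)\leq 2d_W(M).
\]
The inequality is strict if $W=M$. It is an equality if $M$ is not a direct summand of any of $W$, $\Omega W$, $\Omega^2W$.
\end{lemma}

\begin{proof}
For $j\geq0$, let $\partial^j:\Ext^j_A(W,M)\to\Ext^{j+1}_A(W,\tau M)$ be the connecting homomorphism of \eqref{ass}. For $j=1,2$, we have exact sequences
\[
0\to\Im\partial^{j-1}\to\Ext^j_A(W,\tau M)\to\Ext^j_A(W,E_M)\to\Ext^j_A(W,M)\to\Im\partial^j\to0.
\]
Taking lengths and using $d_W(\tau M)=d_W(M)$, we obtain
\[
2d_W(M)-d_W(\vartheta M)=\ell(\Im\partial^0)+2\ell(\Im\partial^1)+\ell(\Im\partial^2)\geq0.
\]
If $W=M$, then $\partial^0(\mathrm{id}_M)\neq0$, because \eqref{ass} does not split. In general, each element of $\Ext^j_A(W,M)$ is represented by a homomorphism $\Omega^jW\to M$. If $M$ is not a direct summand of $\Omega^jW$, this homomorphism lifts to $E_M$ by Theorem~\ref{AR}(b), and so $\partial^j=0$.
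\end{proof}

\subsection{An unbounded additive function}

We regard $\O$ as the lattice $A/XA$ and put $d=d_\O$.

\begin{proposition}\label{additive}
We have the following.
\begin{itemize}
\item[(1)] $d(\vartheta M)=2d(M)$ for every vertex $M$.
\item[(2)] $d(M)\geq2$ for every vertex $M$, and $d(Z_i)=2$ for $1\leq i\leq n-1$.
\item[(3)] $d$ is unbounded on every component $C$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The minimal projective resolution of $\O$ is
\[
\cdots\longrightarrow A\xrightarrow{\ X\ }A\xrightarrow{X^{n-1}}A\xrightarrow{\ X\ }A\longrightarrow\O\longrightarrow0.
\]
Hence each $\Omega^j\O$ has rank $1$ or $n-1$ over $\O$. The rank of a vertex is at least $n$, by $(\ast)$. So no vertex is a direct summand of any $\Omega^j\O$, and Lemma~\ref{subadditive} applies.

(2) Every lattice is filtered by the kernels of the powers of $X$. The successive quotients are $\O$-torsion-free and killed by $X$, so they are direct sums of copies of $\O$. The almost split sequence ending at $\tau M$ shows that $\Ext^1_A(\tau M,M)\neq0$, and the filtration of $\tau M$ then gives $\Ext^1_A(\O,M)\neq0$. Applying this to $\tau M$ in place of $M$, we also get $\Ext^2_A(\O,M)\simeq\Ext^1_A(\O,\tau M)\neq0$. Thus $d(M)\geq2$.

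The resolution above gives
\[
\Ext^2_A(\O,Z_i)=\Ker(X|_{Z_i})/X^{n-1}Z_i=\O X^{n-1}/\epsilon\O X^{n-1}\simeq\kappa.
\]
The same holds for $\tau Z_i\simeq Z_{n-i}$, so $d(Z_i)=2$ by \eqref{symmetric}.

(3) Suppose that $d\leq b$ on $C$ for some integer $b$, and fix a vertex $W$ of $C$. The values of $d_W/d$ on $C$ lie in $\frac{1}{b!}\Z_{\geq0}$. Hence they have a minimum $c$, attained at some vertex $M$. The function $g=d_W-cd$ is non-negative on $C$ and vanishes at $M$. By (1) and Lemma~\ref{subadditive}, every vertex $N$ of $C$ satisfies
\[
0\leq g(\vartheta N)\leq2g(N),
\]
and the second inequality is strict for $N=W$. In particular, $g(W)>0$. On the other hand, if $g$ vanishes at $N$, then it vanishes at every summand of $\vartheta N$, that is, at every vertex with an arrow to $N$. Lemma~\ref{paths}(3) provides a path from $W$ to $M$, so $g(W)=0$. This is a contradiction.
\end{proof}

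\section{Main result}

We now read off the shape of a component from the function $d$.

\begin{proposition}\label{ray}
Let $C$ be a component, $m$ the least value of $d$ on $C$, and $M_1$ any vertex of $C$ with $d(M_1)=m$. Put $M_0=\tau M_0=0$. Then there are vertices $M_2,M_3,\dots$ of $C$ such that, for all $r\geq1$,
\begin{equation}\label{mesh}
d(M_r)=rm,\qquad \vartheta M_r\simeq M_{r+1}\oplus\tau M_{r-1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $b\geq m$. By Proposition~\ref{additive}(3) and Lemma~\ref{paths}(3), there is a path
\[
M_s\to\cdots\to M_2\to M_1\qquad\text{with }d(M_s)>b.
\]
Choose one with $s$ as small as possible. Then $s\geq2$ and $d(M_{s-1})\leq b<d(M_s)$.

Let $2\leq r<s$. Both $M_{r+1}$ and $\tau M_{r-1}$ have an arrow to $M_r$. They are not isomorphic, since otherwise
\[
\tau M_s\to\cdots\to\tau M_{r+1}\simeq M_{r-1}\to\cdots\to M_1
\]
would be a shorter path with $d(\tau M_s)=d(M_s)>b$. Therefore, for $1\leq r<s$, we may write
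\[
\vartheta M_r\simeq M_{r+1}\oplus\tau M_{r-1}\oplus N_r,
\]
where $N_r$ is zero or a direct sum of vertices of $C$. Proposition~\ref{additive}(1) gives
\begin{equation}\label{slope}
d(M_{r+1})-d(M_r)=d(M_r)-d(M_{r-1})-d(N_r).
\end{equation}
Summing over $1\leq r<s$, we obtain
\[
0<d(M_s)-d(M_{s-1})=m-\sum_{r=1}^{s-1}d(N_r).
\]
A nonzero $N_r$ would have $d(N_r)\geq m$. Hence all $N_r$ are zero, and \eqref{slope} shows that $d(M_r)=rm$ for $r\leq s$.

Thus \eqref{mesh} holds for $r<s$, and $s>b/m$. By the Krull-Schmidt theorem, \eqref{mesh} determines $M_{r+1}$ from $M_r$ and $M_{r-1}$. So the paths obtained for increasing $b$ extend one another and define the required infinite sequence.
\end{proof}

\begin{theorem}
Let $\O$ be a complete discrete valuation ring, and let $A=\O[X]/(X^n)$ with $n\geq2$.
\begin{itemize}
\item[(1)] Every component of the stable Auslander-Reiten quiver of $A$ is a tube of rank one or two.
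\item[(2)] For $1\leq i\leq n-1$, the Heller lattices $Z_i$ and $Z_{n-i}$ lie in the same component and form its boundary. This component is $\Z A_\infty/\langle\tau^2\rangle$ if $2i\neq n$, and the homogeneous tube $\Z A_\infty/\langle\tau\rangle$ if $2i=n$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $C$ be a component, and take $m$ and the $M_r$ as in Proposition~\ref{ray}. By Lemma~\ref{paths}(2), the vertices with an arrow to $\tau M_r$ are $\tau M_{r+1}$ and, if $r\geq2$, $M_{r-1}$. Their values under $d$ add up to $2rm=d(\vartheta\tau M_r)$, so each occurs exactly once in $\vartheta\tau M_r$. Together with \eqref{mesh}, this gives
\begin{equation}\label{both}
\vartheta M_r\simeq M_{r+1}\oplus\tau M_{r-1},\qquad
\vartheta\tau M_r\simeq\tau M_{r+1}\oplus M_{r-1}.
\end{equation}
The set of all $M_r$ and $\tau M_r$ with $r\geq1$ is therefore contained in $C$ and closed under predecessors. By Lemma~\ref{paths}(3), it is the whole vertex set of $C$. Hence \eqref{both} lists all arrows of $C$. As all multiplicities in \eqref{both} are one, every arrow has value $(1,1)$.

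It remains to see which of these vertices coincide. Vertices with different indices $r$ are distinguished by $d$. If $\tau M_r\simeq M_r$ for some $r\geq1$, then the two lattices in \eqref{both} are isomorphic. Matching their summands by means of $d$ gives $\tau M_{r+1}\simeq M_{r+1}$ and $\tau M_{r-1}\simeq M_{r-1}$. So $\tau$ fixes either all vertices of $C$ or none. Put $p=1$ in the first case and $p=2$ in the second. Then $(j,r)\mapsto\tau^{-j}M_r$ induces an isomorphism of valued translation quivers
\[
\Z A_\infty/\langle\tau^p\rangle\simeq C,
\]
which maps the boundary onto $\{M_1,\tau M_1\}$.

(2) By Proposition~\ref{additive}(2), we may take $M_1=Z_i$ in the component of $Z_i$. By Lemma~\ref{Heller}, we have $\tau M_1\simeq Z_{n-i}$, and this is isomorphic to $M_1$ exactly when $2i=n$. The claim now follows from the proof of (1).
\end{proof}

\end{document}
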